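\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\MM}{\mathsf M}
\newcommand{\Sym}{\operatorname{Sym}}

\title{The Two Families Theorem in Arbitrary Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D05; Secondary 05B35, 05C65, 51A30}
\keywords{Bollob\'as set-pairs inequality, flats of matroids,
$\tau$-critical hypergraphs, division rings, homogeneous ideals}

\begin{document}

\begin{abstract}
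Let $A_1,\ldots,A_m$ be sets of size at most $a$ and $B_1,\ldots,B_m$ flats
of rank at most $b$ in a matroid, with $A_i\cap B_j=\varnothing$ exactly when
$i=j$. Lov\'asz proved in 1977 that $m\le\binom{a+b}{b}$ if the matroid is
representable over a field. We show that his theorem fails in general
matroids, and we find the bound that replaces it. The largest possible $m$ is
$a^{(1+o(1))b}$ as $a\to\infty$, uniformly in $b$. It is $(1+o(1))a^b$ for
fixed $b$, and it is exponential in $b$ already for $a=2$. We prove weighted
inequalities for pairs of varying sizes, both for representable and for
arbitrary matroids. We also show that the largest $\tau$-critical linear
hypergraphs have $(1+o(1))\tau^2$ edges, which disproves a conjecture of
Aharoni and Ziv. Finally, the two families theorem for pairs of subspaces
holds over a division ring if and only if the ring is commutative.
\end{abstract}

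\maketitle

\section{Introduction}

The two families theorem of Bollob\'as~\cite{Bollobas} bounds a system of
cross-intersecting pairs of sets in terms of their sizes alone.
Lov\'asz~\cite{Lovasz} extended its uniform case to flats of matroids in two
ways. In the first, a set is paired with a flat. In the second, a flat is
paired with a flat. Both extensions assume that the matroid is represented
over a field. Huang and Wang~\cite{HW} recently proved the weighted form of
the second extension over every field, and deduced a conjecture of
F\"uredi~\cite{Furedi}. The statements themselves use only incidence and rank,
so one may ask whether the field is needed and what is true without it. We
answer both questions.

A \emph{set--flat system} in a finite matroid with rank function $r$ is a
family of pairs $(A_i,B_i)$, $1\le i\le m$, in which $A_i$ is a subset of the
ground set, $B_i$ is a flat, and
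\[
 A_i\cap B_i=\varnothing,\qquad A_i\cap B_j\ne\varnothing\quad(i\ne j).
\]
Let $f(a,b)$ be the largest $m$, over all finite matroids, for a set--flat
system with $|A_i|\le a$ and $r(B_i)\le b$ for every $i$. Complementary
subsets in a free matroid give $f(a,b)\ge\binom{a+b}{b}$. Lov\'asz' theorem
says that no representable matroid does better.

\begin{maintheorem}
Let $(A_i,B_i)$, $1\le i\le m$, be a set--flat system in a matroid $\MM$, and
put $a_i=|A_i|$ and $b_i=r(B_i)$.
\begin{enumerate}
\item[\textup{(i)}] If $\MM$ is representable over a field, then
\begin{equation}\label{eq:binomial}
 \sum_{i=1}^m\frac1{\binom{a_i+b_i}{a_i}}\le1.
\end{equation}
\item[\textup{(ii)}] For every $\MM$,
\begin{equation}\label{eq:power}
 \sum_{i=1}^m\frac1{(a_i+1)^{b_i}}\le1.
\end{equation}
\end{enumerate}
The weights in~\eqref{eq:power} are close to best possible, in the following
two senses.
\begin{enumerate}
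\item[\textup{(iii)}] If $a\to\infty$ and
$1\le b\le\log a/(3\log\log a)$, then $f(a,b)=(1+o(1))a^b$. The lower bound
is attained in paving matroids.
\item[\textup{(iv)}] There is an absolute constant $c>0$ such that, for all
$a\ge2$ and $b\ge1$,
\begin{equation}\label{eq:uniform}
 \max\left\{\Bigl(\frac{ca}{\log a}\Bigr)^b,\ \frac{a^{b/6}}4\right\}
 \le f(a,b)\le(a+1)^b.
\end{equation}
\end{enumerate}
\end{maintheorem}

It follows that $\log f(a,b)=(1+o(1))\,b\log a$ as $a\to\infty$, uniformly in
$b$. The table compares the two settings.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
 &\text{representable matroids}&\text{all matroids}\\ \hline
 b\text{ fixed},\ a\to\infty&(1+o(1))\,a^b/b!&(1+o(1))\,a^b\\
 a=b\to\infty&4^{(1+o(1))b}&b^{(1+o(1))b}\\
 a=2,\ b\to\infty&\binom{b+2}2&2^{\Theta(b)}
\end{array}
\]
The bound $(a+1)^b$ comes from a simple branching argument. Thus nearly all
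that the binomial bound gains over branching depends on representability. We
do not know whether the factor $\log a$ in~\eqref{eq:uniform} is needed for
large $b$.

The case of rank two has been studied in the language of hypergraphs. A
hypergraph is \emph{linear} if two edges share at most one vertex. It is
\emph{$\tau$-critical} if deleting any edge lowers the covering number $\tau$,
the least size of a vertex set meeting all edges. Aharoni and Ziv conjectured
that a $\tau$-critical linear hypergraph has at most $\binom{\tau+1}2$ edges;
see~\cite{Sudakov}. This is Lov\'asz' bound with $a=\tau-1$ and $b=2$.
Sudakov~\cite{Sudakov} proved the conjecture for $\tau\le5$ and obtained a
general upper bound about twice the conjectured one. The factor two turns out
to be necessary.

\begin{theorem}\label{thm:linear}
The maximum number of edges in a $\tau$-critical linear hypergraph with
covering number $\tau$ is $(1+o(1))\tau^2$. The conjectured bound
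$\binom{\tau+1}2$ fails for $\tau=48$ and for all large $\tau$.
\end{theorem}

For pairs of flats the dependence on the field is stronger. Call a family of
pairs $(A_i,B_i)$ of subspaces of a finite-dimensional left vector space over
a division ring a \emph{subspace system} if $A_i\cap B_i=\{0\}$ and
$A_i\cap B_j\ne\{0\}$ for $i\ne j$. Over a field, every subspace system
satisfies~\eqref{eq:binomial} with $a_i=\dim A_i$ and $b_i=\dim B_i$; this is
the case $t=s=0$ of the Main Theorem of~\cite{HW}. That property characterizes
fields.

\begin{theorem}\label{thm:division}
Inequality~\eqref{eq:binomial} holds for all subspace systems over a division
ring $D$ if and only if $D$ is commutative. If $D$ is not commutative, then
for infinitely many $a$ there is a subspace system over $D$ with all
dimensions equal to $a$ and with $(\sqrt{17}-o(1))^a$ pairs. Moreover, for
every $m$ there is a division ring $D$ with a subspace system of $m$ pairs of
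two-dimensional subspaces of $D^4$.
\end{theorem}

The last assertion shows that pairs of flats obey no bound at all in general
matroids. This is why the Main Theorem pairs flats with sets.

Lov\'asz' proofs use symmetric and exterior powers; see
also~\cite{BF}. They led him to ask whether such products exist for all
matroids. Las Vergnas~\cite{LV} showed that tensor products need not exist,
and the subject has been taken up again in~\cite{BGILMS}. The absence of these
products blocks the proof but does not decide the inequality, and we know of
no earlier counterexample to the set--flat bound. Over fields, the skew form
of the theorem is due to Frankl~\cite{Frankl} and the threshold form to
F\"uredi~\cite{Furedi}. Weighted forms under additional hypotheses appear
in~\cite{SW,WLLF,LFW}.

Part~(i) is not a special case of the theorem of Huang and Wang, because the
span of $A_i$ may meet $B_i$. We prove it by carrying their method, a growth
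inequality obtained from projections and colon ideals, from the exterior
algebra to the polynomial ring.

The constructions for (iii) and (iv) are easiest to describe dually. For each
$i$ we must cover all indices except $i$ by $a$ blocks. If the indices are the
points of $\F_q^b$ and the blocks are hyperplanes, this takes $b(q-1)$ blocks,
by the theorem of Jamison~\cite{Jamison}; see also~\cite{AF}. In rank two,
cheaper covers are known in some non-Desarguesian planes~\cite{DHSV}. We
delete a small region from all hyperplanes of one parallel class. That class
then covers everything outside the region with $q$ blocks, and the region is
cheap to handle. Each region gets its own class. For large $b$ we repeat this
along a tree, with random partitions in place of parallel classes. A
realization lemma turns the resulting sets into flats.

Section~\ref{sec:matroid} contains the realization lemma, and
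Section~\ref{sec:local} the growth inequality. The Main Theorem is proved in
Section~\ref{sec:main}. Theorems~\ref{thm:linear} and~\ref{thm:division} are
proved in Section~\ref{sec:further}, together with a consequence for
transcendence degrees.

\section{Matroid preliminaries}\label{sec:matroid}

We follow~\cite{Oxley} for terminology. An integer-valued function $r$ on the
subsets of a finite set $X$ is the rank function of a matroid if it is
monotone and submodular and $0\le r(Y)\le|Y|$ for all $Y$. A set $B$ is a flat
if $r(B\cup\{x\})>r(B)$ for every $x\notin B$. A matroid is \emph{paving} if
all sets of size less than its rank are independent.

The next lemma realizes a set system as a family of flats, with a rank
controlled by its $k$-wise intersections. The case $k=2$ is the classical
description of paving matroids~\cite{Hartmanis}. The rank function is a
truncated form of the usual convolution of submodular
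functions~\cite{Edmonds}.

\begin{lemma}\label{lem:realize}
Let $k\ge2$ and $l\ge0$. Let $B_1,\ldots,B_m$ be subsets of a finite set $X$
such that any $k$ of them, with distinct indices, have at most $l$ common
elements. Then there is a matroid on $X$ in which every $B_j$ is a flat of
rank at most $l+2k-3$. If $k=2$, the matroid is paving.
\end{lemma}

\begin{proof}
Put $R=l+2k-2$. For $J\subseteq[m]$ let $B_J=\bigcap_{j\in J}B_j$, with
$B_\varnothing=X$. For $Y\subseteq X$ define
\[
 \varphi_J(Y)=R-|J|+|Y\setminus B_J|,\qquad
 r(Y)=\min\Bigl\{|Y|,\ \min_{|J|\le k-1}\varphi_J(Y)\Bigr\}.
\]
The function $r$ is monotone and $0\le r(Y)\le|Y|$. If $k\le|J|\le2k-2$, then
$R-|J|\ge l\ge|B_J|$, and so $\varphi_J(Y)\ge|Y|$. Therefore
\begin{equation}\label{eq:extended}
 r(Y)\le\varphi_J(Y)\qquad\text{whenever }|J|\le2k-2.
\end{equation}

We verify submodularity for two sets $Y,Y'$. If $r(Y)=|Y|$, then
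$r(Y\cap Y')\le|Y\cap Y'|$ and $r(Y\cup Y')\le r(Y')+|Y\setminus Y'|$, and
adding these gives the claim. The case $r(Y')=|Y'|$ is symmetric. Otherwise
$r(Y)=\varphi_J(Y)$ and $r(Y')=\varphi_{J'}(Y')$ with $|J|,|J'|\le k-1$. Put
$P=Y\setminus B_J$ and $P'=Y'\setminus B_{J'}$. We have
$B_{J\cap J'}\supseteq B_J\cup B_{J'}$ and $B_{J\cup J'}=B_J\cap B_{J'}$.
Hence the two sets
\[
 (Y\cup Y')\setminus B_{J\cap J'}\qquad\text{and}\qquad
 (Y\cap Y')\setminus B_{J\cup J'}
\]
lie in $P\cup P'$, and their intersection lies in $P\cap P'$. Their sizes
therefore add up to at most $|P|+|P'|$. By~\eqref{eq:extended},
\[
 r(Y\cup Y')+r(Y\cap Y')
 \le\varphi_{J\cap J'}(Y\cup Y')+\varphi_{J\cup J'}(Y\cap Y')
 \le r(Y)+r(Y').
\]
So $r$ is the rank function of a matroid, and
$r(B_j)\le\varphi_{\{j\}}(B_j)=R-1$.

Let $x\notin B_j$ and $Y=B_j\cup\{x\}$. Then $|Y|\ge r(B_j)+1$. Let
$|J|\le k-1$. If $j\in J$, then $x\notin B_J$, so
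$\varphi_J(Y)=\varphi_J(B_j)+1\ge r(B_j)+1$. If $j\notin J$,
then~\eqref{eq:extended} gives
\[
 \varphi_J(Y)\ge\varphi_J(B_j)=\varphi_{J\cup\{j\}}(B_j)+1\ge r(B_j)+1.
\]
Thus $B_j$ is a flat. Finally, if $k=2$, then $r(X)\le R$ and every set of
size at most $R-1$ is independent.
\end{proof}

\section{A growth principle for homogeneous polynomial ideals}
\label{sec:local}

Let $V$ be a vector space of dimension $n\ge1$ over an infinite field, and let
$S=\Sym V$, a polynomial ring in $n$ variables. A subspace $B\subseteq V$
generates a prime ideal $(B)$. For a homogeneous ideal $M$ and an integer
$k\ge-1$, put
\[
 \lambda_n(M,k)=(k+1)\dim M_{k+1}-(k+n)\dim M_k,
\]
where $M_{-1}=0$. Since $(k+1)\dim S_{k+1}=(k+n)\dim S_k$, we have
\begin{equation}\label{eq:density}
 \frac{\lambda_n(M,k)}{(k+n)\dim S_k}
 =\frac{\dim M_{k+1}}{\dim S_{k+1}}-\frac{\dim M_k}{\dim S_k}
 \qquad(k\ge0).
\end{equation}
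Let $N(d,j)$ be the number of monomials of degree $j$ in $d$ variables, with
$N(d,j)=0$ for $j<0$. The following result is the polynomial counterpart
of~\cite[Theorem~3.1]{HW}.

\begin{theorem}\label{thm:growth}
Let $m\ge0$. For $1\le i\le m$, let $B_i$ be a proper subspace of $V$ of
dimension $b_i$, and let $u_i\in S_{a_i}$. Assume that $u_i\in(B_j)$ if and
only if $i\ne j$. Let $M$ be a homogeneous ideal with
\begin{equation}\label{eq:between}
 u_i\,(B_i)\subseteq M\subseteq(B_i)\qquad(1\le i\le m).
\end{equation}
Then, for every $k\ge-1$,
\begin{equation}\label{eq:growth}
 \lambda_n(M,k)\ge\sum_{i=1}^m b_i\,N(n-b_i,\,k-a_i).
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $n+k+m$. For $k=-1$ both sides vanish. For $n=1$ all
$b_i$ are zero and $\dim M_{k+1}\ge\dim M_k$. Assume now that $n\ge2$ and
$k\ge0$.

\smallskip
\noindent\emph{Case 1: some $i$ has $b_i=n-1$ and $a_i=k$.}
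The ideal $M^+=M+u_iS$ satisfies~\eqref{eq:between} for the other $m-1$
indices, because $u_i\in(B_j)$ for $j\ne i$. Since $u_i\notin(B_i)$, we have
$u_i\notin M$, so $\dim M^+_k=\dim M_k+1$. Since $u_iB_i\subseteq M$ and $B_i$
is a hyperplane of $V$, we have $\dim M^+_{k+1}\le\dim M_{k+1}+1$. Hence
\[
 \lambda_n(M,k)\ge\lambda_n(M^+,k)+(k+n)-(k+1)=\lambda_n(M^+,k)+n-1.
\]
The $i$th term of~\eqref{eq:growth} equals $n-1$, and the induction hypothesis
for $M^+$ supplies the other terms.

\smallskip
\noindent\emph{Case 2: there is no such $i$.}
Choose a nonzero $e\in V$ outside every $B_i$ such that
\[
 u_i\notin(B_i)+eS\qquad\text{whenever }b_i\le n-2.
\]
This is possible. Indeed, the image of $u_i$ in the polynomial ring $S/(B_i)$
is nonzero, so it has finitely many linear factors up to scalars. The
excluded vectors therefore lie in finitely many proper subspaces of $V$.

Let $\pi:S\to S/eS$ be the quotient map, and let $M'=\{w\in S:ew\in M\}$. The
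ideal $\pi M$, in $n-1$ variables, satisfies the hypotheses for the pairs
$(\pi u_i,\pi B_i)$ with $b_i\le n-2$. The ideal $M'$ contains $M$, and it lies
in each $(B_i)$ because $(B_i)$ is prime and $e\notin B_i$. So $M'$ satisfies
the hypotheses for all $m$ pairs.

Multiplication by $e$ identifies $M'_{j-1}$ with the kernel of $\pi$ on $M_j$.
Thus $\dim M_j=\dim(\pi M)_j+\dim M'_{j-1}$. Using this for $j=k$ and $j=k+1$,
we find
\[
 \lambda_n(M,k)=\lambda_{n-1}(\pi M,k)+\lambda_n(M',k-1)
   +\bigl(\dim M'_k-\dim M_k\bigr).
\]
The last bracket is nonnegative. Apply the induction hypothesis to the first
two terms. An index with $b_i\le n-2$ contributes $b_i$ times
\[
 N(n-1-b_i,k-a_i)+N(n-b_i,k-1-a_i)=N(n-b_i,k-a_i).
\]
An index with $b_i=n-1$ contributes $b_i$ times $N(1,k-1-a_i)$, which equals
$N(1,k-a_i)$ because $a_i\ne k$. This proves~\eqref{eq:growth}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

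We prove the two inequalities first and then give the two constructions. We
shall use the following consequence of the prime number theorem with its
classical error term:
\begin{equation}\label{eq:primes}
 \text{for large $x$, the interval }[x-x/\log^2x,\,x]\text{ contains a prime.}
\end{equation}

\subsection{The two weighted inequalities}

Both inequalities are trivial for $m\le1$, so let $m\ge2$. Then every $A_i$ is
nonempty. Its elements are not loops, since they lie outside the flat $B_i$.
Every $B_j$ contains such an element, so $b_j\ge1$.

\begin{proof}[Proof of part \textup{(i)}]
Extending the field does not change the represented matroid. So we may
represent $\MM$ by vectors $v_x$ in an $n$-dimensional space $V$ over an
infinite field. Let $\overline B_i$ be the span of $\{v_x:x\in B_i\}$. It has
dimension $b_i$, and $v_x\in\overline B_i$ exactly when $x\in B_i$. In
particular, $\overline B_i\ne V$. Put $u_i=\prod_{x\in A_i}v_x\in S_{a_i}$.
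The ideals $(\overline B_j)$ are prime, so $u_i\in(\overline B_j)$ exactly
when $i\ne j$.

The ideal $M=\bigcap_i(\overline B_i)$ satisfies the hypotheses of
Theorem~\ref{thm:growth}. The right-hand sides of~\eqref{eq:density}
telescope, so
\[
 1\ge\sum_{i=1}^m\sum_{k\ge0}\frac{b_i\,N(n-b_i,k-a_i)}{(k+n)\dim S_k}.
\]
We evaluate the inner sum by means of
\[
 \frac1{(k+n)\dim S_k}=\int_0^1t^k(1-t)^{n-1}\,dt,\qquad
 \sum_{k\ge0}N(n-b_i,k-a_i)\,t^k=\frac{t^{a_i}}{(1-t)^{n-b_i}}.
\]
It equals $b_i\int_0^1t^{a_i}(1-t)^{b_i-1}\,dt=1/\binom{a_i+b_i}{a_i}$.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
We use induction on $m$. Relabel so that $a_1$ is the least of the $a_i$. For
$x\in A_1$ let $J_x=\{j:x\in B_j\}$. These $a_1$ sets have union
$\{2,\ldots,m\}$. For $j\in J_x$ we have $x\notin A_j$, and
$B_j\setminus\{x\}$ is a flat of rank $b_j-1$ in the contraction $\MM/x$.
Hence the pairs $(A_j,B_j\setminus\{x\})$, $j\in J_x$, form a set--flat system
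in $\MM/x$. By induction,
\[
 \sum_{j\in J_x}\frac1{(a_j+1)^{b_j}}
 \le\frac1{a_1+1}\sum_{j\in J_x}\frac1{(a_j+1)^{b_j-1}}\le\frac1{a_1+1}.
\]
Sum over $x\in A_1$ and add the first term of~\eqref{eq:power}, which is at
most $1/(a_1+1)$.
\end{proof}

Part (ii) gives $f(a,b)\le(a+1)^b$. This is the upper bound in (iv), and also
in (iii), where $b=o(a)$.

\subsection{Flats of small rank}

\begin{lemma}\label{lem:paving}
Let $b,K\ge1$ be integers and let $q\ge K^b+b$ be a prime. Some paving matroid
has a set--flat system of $q^b$ pairs with sets of size at most $q+bq/K$ and
flats of rank at most $b$.
\end{lemma}

\begin{proof}
Choose distinct elements $\xi_1,\ldots,\xi_b$ and $\theta_\sigma$,
$\sigma\in[K]^b$, of $\F_q$. Partition $\F_q$ into sets $I_1,\ldots,I_K$ of
size at most $\lceil q/K\rceil$. We index the pairs by the $q^b$ polynomials
$P\in\F_q[z]$ of degree less than $b$. The \emph{type} of $P$ is the vector
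$\sigma(P)\in[K]^b$ with $P(\xi_t)\in I_{\sigma(P)_t}$ for all $t$. On the
ground set $\F_q^2$, define
\begin{align*}
 B_P&=\{(\xi_t,P(\xi_t)):t\in[b]\}
      \cup\{(\theta_\sigma,P(\theta_\sigma)):\sigma\ne\sigma(P)\},\\
 A_P&=\{(\xi_t,y):t\in[b],\ y\in I_{\sigma(P)_t},\ y\ne P(\xi_t)\}
      \cup\{(\theta_{\sigma(P)},y):y\in\F_q\}.
\end{align*}
Then $A_P\cap B_P=\varnothing$ and $|A_P|\le q+bq/K$.

Let $Q\ne P$. If $\sigma(Q)\ne\sigma(P)$, then
$(\theta_{\sigma(P)},Q(\theta_{\sigma(P)}))\in A_P\cap B_Q$. If
$\sigma(Q)=\sigma(P)$, choose $t$ with $Q(\xi_t)\ne P(\xi_t)$; then
$(\xi_t,Q(\xi_t))\in A_P\cap B_Q$. Finally, $B_P$ is contained in the graph of
$P$, so $|B_P\cap B_Q|\le b-1$. Apply Lemma~\ref{lem:realize} with $k=2$ and
$l=b-1$.
\end{proof}

\begin{proof}[Proof of part \textup{(iii)}]
Let $K=\lfloor(\log a)^{5/2}\rfloor$. The assumption on $b$ gives
$K^b\le a^{5/6}$ and $b^2/K=o(1)$. Use~\eqref{eq:primes} with $x=a/(1+b/K)$ to
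choose a prime $q$. For large $a$ we have $q\ge K^b+b$ and $q+bq/K\le a$.
Lemma~\ref{lem:paving} now gives
\[
 f(a,b)\ge q^b\ge a^b\Bigl(1-\frac{b^2}K-\frac{2b}{\log^2a}\Bigr)
 =(1-o(1))a^b.\qedhere
\]
\end{proof}

\subsection{Flats of large rank}

Lemma~\ref{lem:paving} needs $K^b$ distinct evaluation points in $\F_q$, which
limits $b$. The next construction has no such limit.

\begin{lemma}\label{lem:tree}
Let $g,k\ge2$ and $l,H,q_1,\ldots,q_H\ge1$ be integers, and put
$\mu_h=g\sum_{t=h}^Hq_t^{1-k}$. If
\begin{equation}\label{eq:tree}
 \sum_{h=1}^Hg^{h(k-1)}\,\frac{\mu_h^l}{l!}\le\frac12,
\end{equation}
then $f(q_1+\cdots+q_H,\ l+2k-4)\ge g^H/2$.
\end{lemma}

\begin{proof}
Consider the words $w=(w_1,\ldots,w_H)\in[g]^H$. A \emph{node of level $h$} is
a tuple $v=(v_h,\ldots,v_H)$ with entries in $[g]$. Write
$w^{(h)}=(w_h,\ldots,w_H)$. We say that $w$ \emph{sees} the node $v$ of level
$h$ if $w_h\ne v_h$ and $w_t=v_t$ for all $t>h$. A word sees fewer than $g$
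nodes of each level, and it sees none of its own nodes $w^{(h)}$.

The ground set consists of the pairs $(v,y)$, where $v$ is a node of some
level $h$ and $y\in[q_h]$. Whenever a word $w$ sees a node $v$ of level $h$,
choose $\chi(w,v)\in[q_h]$ uniformly at random, with all choices independent.
Put
\[
 A_w=\{(w^{(h)},y):h\in[H],\ y\in[q_h]\},\qquad
 B_w=\{(v,\chi(w,v)):w\text{ sees }v\}.
\]
Then $|A_w|=q_1+\cdots+q_H$ and $A_w\cap B_w=\varnothing$. If $w'\ne w$ and
$h$ is the last position in which they differ, then $w'$ sees $w^{(h)}$. Hence
$A_w\cap B_{w'}\ne\varnothing$.

Call a set $W$ of $k$ words \emph{bad} if
$\bigl|\bigcap_{w\in W}B_w\bigr|\ge l$. Let $h(W)$ be the last position in
which the words of $W$ do not all agree. At most $g^Hg^{h(k-1)}$ sets have
$h(W)=h$. Fix such a set. Words that see a common node of level $t$ agree
beyond position $t$, so every node seen by all of $W$ has level $t\ge h$. Such
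a node gives a common element with probability $q_t^{1-k}$, independently of
the other nodes. The number of common elements is thus a sum of independent
indicators with total mean at most $\mu_h$. It follows that $W$ is bad with
probability at most $\mu_h^l/l!$.

By~\eqref{eq:tree}, some outcome has at most $g^H/2$ bad sets. Delete one word
from each. At least $g^H/2$ words remain, and any $k$ of the remaining sets
$B_w$ have at most $l-1$ common elements. Lemma~\ref{lem:realize} makes these
sets flats of rank at most $l+2k-4$.
\end{proof}

\begin{proof}[Proof of part \textup{(iv)}]
First we show that $f(a,b)\ge a^{b/6}/4$. For $b\le3$ this follows from
$f(a,b)\ge a+1$. For $b\ge4$ put
\[
 l=\lfloor(b+2)/3\rfloor\ge2,\quad k=l+1,\quad H=1,\quad q_1=a,\quad
 g=\lfloor a^{l/2}\rfloor.
\]
The left-hand side of~\eqref{eq:tree} is $(g^2a^{-l})^l/l!\le1/2$. Since
$l+2k-4\le b$ and $l\ge b/3$, Lemma~\ref{lem:tree} gives
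$f(a,b)\ge g/2\ge a^{b/6}/4$.

Next we show that $f(a,b)\ge(ca/\log a)^b$. Put $L=\log_2a$. By decreasing
$c$, we may assume that $a$ is large. If $b\le10L$, then
$f(a,b)\ge\binom{a+b}b\ge(a/(10L))^b$, which suffices. So assume $b>10L$, and
put
\[
 k=\lceil b/L\rceil,\qquad l=b-2k,\qquad y=\frac a{258L},\qquad
 H=\Bigl\lfloor\frac lk\log_2y\Bigr\rfloor.
\]
For large $a$ we have
\[
 2\le k\le 2b/L,\qquad k\le l,\qquad l\ge b/2,\qquad l/k\le L,\qquad
 1\le H\le L^2\le l^2\le4^l.
\]
Let $g=2^k$, $\rho=2^{k/l}$ and $q_h=\lceil128\rho^h\rceil$. The inequality
$1-2^{-x}\ge x/2$ for $0\le x\le1$ gives
\begin{equation}\label{eq:ratio}
 1-\rho^{1-k}\ge1-\rho^{-1}\ge\frac k{2l}\ge\frac1l.
\end{equation}
Summing a geometric series, we get
$\mu_h\le l\,2^{7-6k}\rho^{-h(k-1)}$. Since $\rho^l=g$ and $l!\ge(l/e)^l$,
\[
 g^{h(k-1)}\frac{\mu_h^l}{l!}\le\bigl(e\,2^{7-6k}\bigr)^l\le8^{-l}.
\]
As $H\le4^l$, condition~\eqref{eq:tree} holds. By~\eqref{eq:ratio} again,
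\[
 q_1+\cdots+q_H\le129\sum_{h=1}^H\rho^h\le258\,\frac lk\,\rho^H\le258Ly=a.
\]
Lemma~\ref{lem:tree} therefore gives
\[
 f(a,b)\ge2^{kH-1}\ge2^{-k-1}y^l=2^{-k-1}y^{-2k}y^b.
\]
Here $2^{k+1}\le2^b$ and $y^{2k}\le2^{2kL}\le2^{4b}$. Hence
$f(a,b)\ge(y/32)^b$, as required.
\end{proof}

\section{Critical hypergraphs and noncommutative geometries}
\label{sec:further}

\subsection{Critical linear hypergraphs}

The sets $B_P$ of Lemma~\ref{lem:paving} do not form a $\tau$-critical
hypergraph, because $q$ points already meet all of them. To obtain a critical
hypergraph we must exclude every cheap cover. We do this with triangular
regions and the following theorem, stated in its dual form.

\begin{theorem}[Blokhuis~\cite{Blokhuis}]\label{thm:blokhuis}
Let $p$ be an odd prime. A set of fewer than $3(p+1)/2$ lines that covers all
points of the projective plane over $\F_p$ contains all lines through some
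point.
\end{theorem}

\begin{proposition}\label{prop:critical}
Let $p$ be a prime and $s\ge1$ an integer, and put $u=\lfloor p/(s+2)\rfloor$.
If $2s+1<p$ and $2u^2\le p-3$, then there is a $\tau$-critical linear
hypergraph with covering number $p+s+1$ and at least $u^2(s+1)(s+2)$ edges.
\end{proposition}

\begin{proof}
Let $\Delta=\{(i,j):i,j\ge0,\ i+j\le s\}$, regarded as a subset of $\F_p^2$.
For $(i,j)\in\Delta$, the $s$ lines
\begin{equation}\label{eq:lines}
 X=0,\ldots,i-1,\qquad Y=0,\ldots,j-1,\qquad X+Y=i+j+1,\ldots,s
\end{equation}
cover all points of $\Delta$ except $(i,j)$, and they miss $(i,j)$. The
products of the corresponding linear polynomials are therefore
$\binom{s+2}2$ polynomials of degree $s$ with independent restrictions to
$\Delta$. They form a basis of the polynomials of degree at most $s$, so no
nonzero polynomial of degree at most $s$ vanishes on $\Delta$. In particular,
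$\Delta$ cannot be covered by $s$ lines. Call the three directions
in~\eqref{eq:lines} \emph{inner}.

The rectangle $\{0,\ldots,s\}\times\{0,\ldots,s+1\}$ is the disjoint union of
$\Delta$ and $(s,s+1)-\Delta$. The plane contains $u^2$ disjoint translates of
this rectangle. We obtain $N=2u^2\ge2$ disjoint triangles $R_1,\ldots,R_N$,
each a translate of $\Delta$ or of $-\Delta$, with $u^2(s+1)(s+2)$ points in
total. Choose distinct directions $\theta_1,\ldots,\theta_N$ that are not
inner.

We define a hypergraph $\mathcal H$. Its vertices are the pairs $(t,\ell)$,
where $t\in[N]$ and $\ell$ is a line whose direction is $\theta_t$ or inner.
The \emph{trace} of $(t,\ell)$ is $\ell\setminus R_t$ if the direction is
$\theta_t$, and $\ell\cap R_t$ if it is inner. For each $z\in\F_p^2$ there is
an edge $E_z$, consisting of the vertices whose trace contains $z$. Suppose
that the trace of $(t,\ell)$ contains two given points. Then $\ell$ is the
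line through them, and $t$ is determined either by the direction of $\ell$ or
by the triangle containing the points. So $\mathcal H$ is linear. Each edge
has at least two vertices, so the edges are distinct.

Let $z\in R_t$. The $p$ vertices of direction $\theta_t$ cover the points
outside $R_t$. The copy of~\eqref{eq:lines} in $R_t$ gives $s$ vertices that
cover $R_t\setminus\{z\}$. Thus
\begin{equation}\label{eq:critical}
 \tau(\mathcal H-E_z)\le p+s\qquad(z\in R_1\cup\cdots\cup R_N).
\end{equation}

Suppose that a set $T$ of at most $p+s$ vertices meets every edge. The lines
underlying these vertices, together with the line at infinity, cover the
projective plane. There are at most $p+s+1<3(p+1)/2$ of them. By
Theorem~\ref{thm:blokhuis} they include all lines through some point. That
point is at infinity, since only $N+3\le p$ directions occur. Hence $T$
contains $p$ vertices whose lines form a parallel class.

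If this class has direction $\theta_t$, these $p$ vertices cover no point of
$R_t$. The remaining vertices, at most $s$ in number, would have to cover
$R_t$, which is impossible. If the class has an inner direction, each of the
$p$ vertices covers at most $s+1$ points. Then $T$ covers at most
$p(s+1)+sp<p^2$ points, which is again impossible. Together
with~\eqref{eq:critical}, this shows that $\tau(\mathcal H)=p+s+1$.

Take a minimal subfamily of $\mathcal H$ with covering number $p+s+1$. It is
linear and $\tau$-critical, and by~\eqref{eq:critical} it contains $E_z$ for
every $z\in R_1\cup\cdots\cup R_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $B_1,\ldots,B_m$ be the edges of a $\tau$-critical linear hypergraph. For
each $i$ some set $A_i$ of at most $\tau-1$ vertices meets all edges other
than $B_i$, and this set must miss $B_i$. By Lemma~\ref{lem:realize} with
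$k=2$ and $l=1$, the edges are flats of rank at most two in some matroid. So
$m\le\tau^2$ by~\eqref{eq:power}.

For the lower bound let $\tau$ be large. Choose a prime $p$
from~\eqref{eq:primes} with $x=\tau-\tau^{2/3}$, and put $s=\tau-p-1$. Then
$\tau^{2/3}-1\le s=o(\tau)$ and $u\le\tau^{1/3}$, so
Proposition~\ref{prop:critical} applies. Since $u(s+2)\ge p-s-1$, it gives
$(1-o(1))\tau^2$ edges.

For $p=37$ and $s=10$ we have $u=3$. The proposition then gives covering
number $48$ and at least $1188$ edges, whereas $\binom{49}2=1176$.
\end{proof}

\subsection{Division rings}

The construction below rests on the classical link between commutativity and
Gallucci's theorem on transversals of skew lines; see~\cite{Coxeter}. We pass
from an ordered system to a symmetric one by taking words of fixed
composition, a standard device in the theory of Sperner
capacity~\cite{GKV}.

\begin{proof}[Proof of Theorem~\ref{thm:division}]
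For $\alpha,\beta\in D$, consider the following two-dimensional left subspaces
of $D^4$, where $x,y$ range over $D$:
\begin{align*}
 P_\alpha&=\{(x,y,x\alpha,y\alpha)\},&P_\infty&=\{(0,0,x,y)\},&
 P'&=\{(x,y,0,y)\},\\
 Q_\beta&=\{(x,x\beta,y,y\beta)\},&Q_\infty&=\{(0,x,0,y)\},&
 Q'&=\{(x,0,y,y)\}.
\end{align*}
A vector of $P_\alpha\cap Q_\beta$ has the form
$(x,x\beta,x\alpha,x\beta\alpha)$ with $x\beta\alpha=x\alpha\beta$. Therefore
\begin{equation}\label{eq:commute}
 P_\alpha\cap Q_\beta\ne\{0\}\quad\Longleftrightarrow\quad
 \alpha\beta=\beta\alpha.
\end{equation}

The last assertion of the theorem follows at once. Let $D$ be the division
ring of fractions of the Weyl algebra over $\mathbb Q$ with generators
$x_1,\ldots,x_m,\partial_1,\ldots,\partial_m$; see~\cite{GW}. Then
$\partial_i$ commutes with $x_j$ exactly when $i\ne j$, so the pairs
$(P_{\partial_i},Q_{x_i})$ form a subspace system.

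If $D$ is commutative, then~\eqref{eq:binomial} holds by~\cite{HW}. Suppose
instead that $\alpha\beta\ne\beta\alpha$ for some $\alpha,\beta\in D$. Say that
two subspaces \emph{meet} if their intersection is nonzero.
By~\eqref{eq:commute} and inspection, each of $P_0,P_1,P_\infty$ meets each of
$Q_\beta,Q_0,Q_1,Q_\infty$, and $P_\alpha$ meets $Q_0,Q_1,Q_\infty$. Also $P'$
meets $P_0$ and $P_1$ but not $P_\infty$, while $Q'$ meets $Q_0$ and $Q_1$ but
not $Q_\infty$. Hence, in the list
\[
 (P_0,P_1),\ (P_1,P_0),\ (P_\infty,P'),\ (P_\alpha,Q_\beta),\
 (Q',Q_\infty),\ (Q_0,Q_1),\ (Q_1,Q_0),
\]
each pair is complementary, and the first member of each pair meets the second
member of every later pair.

Add the ten pairs of complementary coordinate subspaces of $D^4$ whose first
member has dimension $4$, $3$, $1$ or $0$. Order all seventeen pairs
$(C_t,C'_t)$ by decreasing $\dim C_t$, keeping the order of the seven above.
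Then $C_t$ meets $C'_{t'}$ whenever $t<t'$. For equal dimensions this is
either the property just noted or a property of coordinate subspaces. For
unequal dimensions it follows from $\dim C_t+\dim C'_{t'}>4$. Note that
$\sum_t\dim C_t=\sum_t\dim C'_t=34$.

Let $h\ge1$. For each word $w$ of length $17h$ in which every letter of $[17]$
occurs $h$ times, define subspaces of $(D^4)^{17h}$ by
\[
 A_w=\bigoplus_{j=1}^{17h}C_{w_j},\qquad B_w=\bigoplus_{j=1}^{17h}C'_{w_j}.
\]
They are complementary and have dimension $a=34h$. Two distinct words $w,w'$
have the same sum of letters, so $w_j<w'_j$ for some $j$, and $A_w$ meets
$B_{w'}$. This gives a subspace system with
\[
 \frac{(17h)!}{(h!)^{17}}=(\sqrt{17}-o(1))^a
\]
pairs. For large $h$ this number exceeds $4^a\ge\binom{2a}a$,
so~\eqref{eq:binomial} fails.
\end{proof}

\subsection{Transcendence degree}

Theorem~\ref{thm:division} also settles the corresponding question for
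algebraic independence. We use two known translations between algebraic and
linear dependence, by derivations~\cite{Ingleton} and by additive
polynomials~\cite{Lindstrom}.

\begin{corollary}\label{cor:algebraic}
Let $K$ be an algebraically closed field. Consider families of fields
$A_i,B_i$ between $K$ and a common extension, of finite transcendence degrees
$a_i,b_i$ over $K$, such that $A_i$ and $B_i$ are algebraically independent
over $K$ and $A_i\cap B_j\ne K$ for $i\ne j$. Inequality~\eqref{eq:binomial}
holds for all such families if and only if $K$ has characteristic zero.
\end{corollary}

\begin{proof}
In characteristic zero, let $E$ be the compositum of all the fields. Replace
each field by the $E$-span of the differentials of its elements in
$\Omega_{E/K}$. Dimensions then equal transcendence degrees, independent
fields give subspaces with zero intersection, and $dx\ne0$ for $x\notin K$. We
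obtain a subspace system over $E$, to which~\cite{HW} applies.

In positive characteristic, let $R$ be the ring of additive polynomials over
$K$, with composition as product. It is a noncommutative left principal ideal
domain, so it has a division ring $D$ of left fractions. Every vector of $D^n$
has a nonzero left multiple in $R^n$. To $v\in R^n$ assign
$\widehat v=\sum_tv_t(x_t)\in K(x_1,\ldots,x_n)$.

A left linear dependence among vectors $v$ gives, after clearing denominators,
an algebraic dependence among the $\widehat v$. A basis of $D^n$ lying in
$R^n$ gives a transcendence basis, because each $x_t$ is algebraic over the
corresponding elements. Thus linear and algebraic independence correspond. Now
replace each subspace $U$ by the field generated over $K$ by the $\widehat v$
with $v\in U\cap R^n$. The systems of Theorem~\ref{thm:division} become
families of fields that violate~\eqref{eq:binomial}.
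\end{proof}

\end{document}
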